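\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\mre}{Re}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}
\title[Extremals on the polydisc]{Extremals for linear functionals on $H^p$ of the polydisc are outer when $p$ is small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brevig and S\o vik showed that extremals for bounded linear functionals on $H^p$ of the disc are outer when $0<p<1$. We extend their theorem to the polydisc, where there is no inner--outer factorization. In dimension $d$ it holds for $p\leq c_0/(d^3\log^2(2d))$ and fails for $2/(d+1)<p<1$. In the first range the zero-free functions are norming, which gives an isometric Nehari theorem for multilinear Hankel forms. In infinite dimension we construct a function that defines a bounded functional on $H^p$ for every $p>0$ but lies in no $L^q$ with $q>2$. This extends a theorem of Konyagin, Queff\'elec, Saksman, and Seip from $p=1$ to all $p>0$.
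\end{abstract}


\maketitle

\section{Introduction}
For $0<p<\infty$ and $1\leq d\leq\infty$, let $H^p(\T^d)$ be the closure of the analytic polynomials in $L^p(\T^d)$. When $d$ is finite, we view its elements as analytic functions in the polydisc $\D^d$; see Rudin~\cite{Rudin}. An \emph{extremal} for a nontrivial bounded linear functional $L$ is a unit vector $f$ with $L(f)=\|L\|$.

\begin{theorem}\label{thm:outer}
There is an absolute constant $c_0>0$ such that the following holds for every finite $d$.
\begin{enumerate}
\item[(a)] Suppose that
\begin{equation}\label{eq:range}
0<p\leq \frac{c_0}{d^3\log^2(2d)}.
\end{equation}
Then every extremal for a nontrivial bounded linear functional on $H^p(\T^d)$ equals $e^U$, where $U$ is analytic in $\D^d$ and continuous on its closure. In particular, it is outer.
\item[(b)] Suppose that $2/(d+1)<p<1$. Then $L(f)=\sum_{j=1}^d\partial_jf(0)$ has extremals in $H^p(\T^d)$, and each of them has a zero in $\D^d$.
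\end{enumerate}
\end{theorem}

For $d=1$, Brevig and S\o vik~\cite{BSo} proved that extremals are outer throughout the range $0<p<1$. They split $f$ by means of its inner factor, following de Leeuw and Rudin~\cite{dLR}. No such factor is available in several variables, and (b) shows that the range of exponents must shrink with the dimension. The critical exponent thus decays like a power of $d$. We have not determined that power, and we do not know whether $2/(d+1)$ is the exact threshold.

Our substitute for the outer factor is a zero-free function $F$ for which $|F|^p$ and $|f|^p$ have the same analytic moments. The quotient $f/F$ resembles the inner functions of Bergman space theory~\cite{Hed}. We show that it is bounded by $1$ near the origin, and that this is compatible with extremality only if it is constant.

\begin{corollary}\label{cor:norming}
Let $p$ satisfy \eqref{eq:range}, and consider functionals on $H^p(\T^d)$.
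\begin{enumerate}
\item[(a)] If a nontrivial $f$ is not outer, then $\sup_{\|L\|\leq1}|L(f)|<\|f\|_p$.
\item[(b)] Every bounded linear functional $L$ satisfies
\[\|L\|=\sup\bigl\{|L(h^{2/p})| : \|h\|_2\leq1\text{ and $h$ has no zeros in }\D^d\bigr\}.\]
\item[(c)] If a nontrivial $L$ depends only on the Taylor coefficients of degree at most $k$, then each extremal is $P^{2/p}$ for a polynomial $P$ of degree at most $k$ without zeros in the closed polydisc.
\end{enumerate}
\end{corollary}

Parts (a) and (b) extend \cite[Corollary~2]{BSo}, while (c) is a counterpart of the one-variable structure theorem \cite[Lemma~4]{BSa}. When $m=2/p$ is an integer, (b) and H\"older's inequality give
\[\|L\|=\sup\bigl\{|L(g_1\cdots g_m)| : \|g_1\|_2=\cdots=\|g_m\|_2=1\bigr\}.\]
In other words, the norm of an $m$-linear Hankel form equals the norm of its symbol in the dual of $H^{2/m}(\T^d)$. For $m=2$ and $d=1$ this is Nehari's theorem. For $m=d=2$ it is false, by a result of Ortega-Cerd\`a and Seip~\cite{OS}.

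We next turn to $H^p(\T^\infty)$, which the Bohr lift identifies with the Hardy space of Dirichlet series. A bounded functional on $H^p(\T^d)$ with $p<1$ has the form $f\mapsto\langle f,\varphi\rangle$ on polynomials, for a symbol $\varphi$ in $H^2(\T^d)$. In finite dimension, Duren, Romberg, and Shields~\cite{DRS} and Frazier~\cite{Fra} showed that $\varphi$ is continuous, and that it gets smoother as $p$ decreases. In infinite dimension, point evaluations suggest that $\varphi$ should at least belong to $L^{4/p}$; compare the symmetry between $p$ and $4/p$ studied in~\cite{BBSS}. In fact nothing beyond square integrability survives.

\begin{theorem}\label{thm:dual}
Let $\omega\colon[0,\infty)\to[0,\infty)$ be nondecreasing and unbounded. There is $\varphi$ in $H^2(\T^\infty)$ such that $f\mapsto\langle f,\varphi\rangle$ is bounded on $H^p(\T^\infty)$ for every $p>0$, while
\[\int_{\T^\infty}|\varphi|^2\,\omega(|\varphi|)=\infty.\]
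Consequently, for $0<p\leq2$ the dual of $H^p(\T^\infty)$ is contained in $H^q(\T^\infty)$ if and only if $q\leq2$.
\end{theorem}

For $p=1$ the last assertion is the theorem of Konyagin, Queff\'elec, Saksman, and Seip~\cite{KQSS}, which answered a question of Marzo and Seip~\cite{MS} after partial progress in~\cite{Bre}. That case concerns the Riesz projection of bounded functions. It does not cover $p<1$, where the dual is smaller and a bounded symbol need not give a bounded functional. Our proof is independent of~\cite{KQSS}. It starts from Lemma~\ref{lem:one} below, which implies that the theorem of~\cite{BSo} fails for $\CC^2$-valued functions: the inner function $(\sqrt{1-t},\sqrt{t}\,z)$ is an extremal for small $t>0$.

\subsection*{AI disclosure}
The results and the text of this paper were produced by Claude, an AI model.

\section{Proofs}
We write $m=2/p$ throughout. Integrals with no measure displayed are taken with respect to normalized Haar measure. For finite $d$ and $z,\zeta$ in $\D^d$, put
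\[K(z)=\prod_{j=1}^d\frac1{1-|z_j|^2},\qquad [g](z)=|g(z)|K(z)^{-1/p},\qquad |z|_1=\sum_{j=1}^d|z_j|,\]
and
\[e_{a,\zeta}(z)=\prod_{j=1}^d(1-\zeta_jz_j)^{-a}=\sum_{\alpha\geq0}c_\alpha(a)\zeta^\alpha z^\alpha,\qquad c_\alpha(a)=\prod_{j=1}^d\binom{\alpha_j+a-1}{\alpha_j}.\]
The function $k_\zeta=K(\zeta)^{-1/p}e_{m,\overline\zeta}$ is a unit vector in $H^p(\T^d)$. If $\tau_\zeta$ is the coordinatewise M\"obius involution exchanging $0$ and $\zeta$, then $g\mapsto k_\zeta\,(g\circ\tau_\zeta)$ is a surjective isometry. Evaluating at the origin gives $[g]\leq\|g\|_p$.

Let $d\nu=(m-1)^dK^2\,dV$, where $V$ is normalized volume on $\D^d$. We will use the following standard estimate (compare~\cite{Sha}), valid for $0<p<1$:
\begin{equation}\label{eq:envelope}
|L(g)|\leq\|L\|\int_{\D^d}[g]\,d\nu,\qquad g\in H^p(\T^d).
\end{equation}
Indeed, $\int|\zeta^\alpha|^2K^{-m}\,d\nu=1/c_\alpha(m)$, so integration in polar coordinates gives $L(g)=\int g(\zeta)K(\zeta)^{-1/p}L(k_\zeta)\,d\nu(\zeta)$ for polynomials $g$. Hence \eqref{eq:envelope} holds for polynomials, and by uniform approximation for the dilates $g(r\,\cdot)$. These converge to $g$, and dilation does not increase the right-hand side.

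We also need F.~Wiener's inequality: if $\sum a_n\xi^n$ is bounded by $M$ in the unit disc, then $|a_n|\leq2(M-|a_0|)$ for $n\geq1$.

\begin{proof}[Proof of Theorem~\ref{thm:outer}~(a)]
In this proof $C$ and $c$ are positive absolute constants. By choosing $c_0$ small, we make both $p$ and $pd^3\log^2m$ as small as we please. Let $\|L\|=1$, let $f$ be an extremal, and let $\mu$ be the probability measure on $\T^d$ with density $w=|f|^p$.

\emph{Step 1: Variation.} For $\phi$ in $H^\infty$ and small complex $t$, we have
\[|1+tL(\phi f)|^p\leq\int|1+t\phi|^p\,d\mu.\]
As in \cite[Lemma~3]{BSa}, the terms of first order give
\begin{equation}\label{eq:first}
L(\phi f)=\int\phi\,d\mu,\qquad\text{so}\qquad\Bigl|\int\phi\,d\mu\Bigr|\leq\|\phi\|_{L^p(\mu)}.
\end{equation}
If $\int\phi\,d\mu=0$, the terms of second order give $(2-p)|\int\phi^2\,d\mu|\leq p\int|\phi|^2\,d\mu$.

The isometries above replace $\mu$ by its image under $\tau_\zeta$, and they preserve the desired conclusion. Each marginal of $\mu$ is nonatomic and so has a conformal barycenter~\cite{DE}. We may therefore assume that $\int z_j\,d\mu=0$ for every $j$. Polarizing the second-order inequality, we get
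\begin{equation}\label{eq:second}
\Bigl|\int z_j\phi\,d\mu\Bigr|\leq p\|\phi\|_{L^2(\mu)},\qquad\phi\in H^\infty.
\end{equation}

\emph{Step 2: Decay.} Fix $j$ and $\xi$ in $\D$. Put $Y=-\log(1-\xi z_j)$, $X=\mre Y$, and $I=\int e^{X/2}\,d\mu$. The function $\mre(1-\xi z_j)$ is at most $2$ and has $\mu$-mean $1$, so $\mu(X>\log2)\leq2/3$. Since $|\arg e^{Y/2}|\leq\pi/4$ and $p\leq1/2$, it follows from \eqref{eq:first} and the Cauchy--Schwarz inequality that
\[I^{1/2}\leq2^{1/4}\int e^{X/4}\,d\mu\leq2^{1/2}+(8/9)^{1/4}I^{1/2}.\]
Thus $I\leq C$. Using this bound when $|\xi|>1/2$, and the Taylor series of $Y$ otherwise, we find that
\[\int X^2e^{|X|/4}\,d\mu\leq C|\xi|^2\qquad\text{and}\qquad\|Y-\xi z_j\|_{L^2(\mu)}\leq C|\xi|^2.\]
As $Y-\xi z_j$ is divisible by $z_j$, \eqref{eq:second} gives $|\int X\,d\mu|\leq Cp|\xi|^2$. By Taylor's formula,
\[\int e^{sX}\,d\mu\leq\exp(Cs^2|\xi|^2),\qquad p\leq s\leq1/4.\]
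We take $s=apd$ and apply H\"older's inequality with $d$ factors to obtain
\begin{equation}\label{eq:mgf}
\|e_{a,\zeta}f\|_p\leq\exp\Bigl(Ca^2pd\sum_{j=1}^d|\zeta_j|^2\Bigr),\qquad1\leq a\leq\frac1{4pd}.
\end{equation}

Put $\delta=\sqrt{pd}$, put $b=c/(pd)$ with $c$ small, and let $k(\alpha)$ be the number of nonzero entries of $\alpha\geq0$. Then
\begin{equation}\label{eq:decay}
|L(z^\alpha f)|\leq\frac{C^{k(\alpha)}}{c_\alpha(1/\delta)}\qquad\text{and}\qquad[f]\leq K^{-b}.
\end{equation}
For the first bound, take $a=1/\delta$, set $\zeta_j=0$ whenever $\alpha_j=0$, and apply Cauchy's estimate to $\zeta\mapsto L(e_{a,\zeta}f)$. For the second, take $a=2b$ and use $[f](z)K(z)^a\leq\|e_{a,\overline z}f\|_p$ together with $\sum|z_j|^2\leq\log K(z)$.

\emph{Step 3: An outer function with the same moments.} Call $\alpha$ in $\mathbb Z^d$ \emph{mixed} if it has both a positive and a negative entry. Let $\Pi$ be the Fourier multiplier that deletes the mixed frequencies, and let $W$ be the Wiener algebra of $\T^d$. Since $\sum_{n\geq1}\binom{n+a-1}{n}^{-1}=1/(a-2)$, it follows from \eqref{eq:first} and \eqref{eq:decay} that
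\[\|\Pi w-1\|_W\leq2\bigl((1+C\delta)^d-1\bigr)\leq\frac1{200}.\]
Hence $v\mapsto\Pi w-1-\Pi(e^v-1-v)$ is a contraction of the set of real functions with $\Pi v=v$ and $\|v\|_W\leq1/100$. Its fixed point satisfies
\begin{equation}\label{eq:moments}
\Pi(e^v)=\Pi w\qquad\text{and}\qquad\|e^v-1\|_W\leq\frac1{50}.
\end{equation}
Write $v=p\mre U$ with $U$ analytic and in $W$, and put $F=e^U$. Then $|F|^p=e^v$ and $\|F\|_p=1$. With $X$ as in Step~2, we have $\int Xe^v=\int X\,d\mu$ by \eqref{eq:moments}, and $\int X^2e^{|X|/4}e^v\leq C|\xi|^2$ because $e^v\leq2$. These are the only two inputs to \eqref{eq:mgf}. Therefore \eqref{eq:mgf} and \eqref{eq:decay} also hold with $F$ in place of $f$.

It remains to prove that $\psi=f/F$, which lies in $H^p(\T^d)$, is constant.

\emph{Step 4: Bounds for the quotient.} On $\T^d$, put $u=\log|\psi|$ and $u_r(z)=\log|\psi(r_1z_1,\ldots,r_dz_d)|$ for $r$ in $[1/2,1)^d$. Write $u_*$ for $u_r$ when every $r_j$ equals $1/2$. Define the nonnegative quantities
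\[Q=\frac{e^{pu}-1-pu}p,\qquad D=\int Qe^v,\qquad J=\int(u-u_*),\qquad\varepsilon=D+J.\]
The Poisson integral of $u$ dominates $u_r$, and the difference has integral at most $J$. Hence
\begin{equation}\label{eq:poisson}
\Bigl|\widehat u(\alpha)\prod_{j=1}^dr_j^{|\alpha_j|}-\widehat{u_r}(\alpha)\Bigr|\leq J,\qquad\alpha\in\mathbb Z^d.
\end{equation}

Let $\alpha$ be mixed, and let $A_+$ and $A_-$ be the sums of the moduli of its positive and negative entries. Put $\lambda_j=A_-$ if $\alpha_j>0$, and $\lambda_j=A_+$ otherwise. Then $z^\alpha$ is invariant under the circle action $z\mapsto(\xi^{\lambda_1}z_1,\ldots,\xi^{\lambda_d}z_d)$. Choose $r_j=2^{-\lambda_j/\max(A_+,A_-)}$. For almost every $z$, the function $\xi\mapsto\psi(\xi^{\lambda_1}z_1,\ldots,\xi^{\lambda_d}z_d)$ belongs to $H^p(\T)$. By subharmonicity, the average of $u-u_r$ over the action is therefore nonnegative. It has integral at most $J$, so
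\[|\widehat u(\alpha)-\widehat{u_r}(\alpha)|\leq J.\]
Since $\prod r_j^{|\alpha_j|}\leq1/2$, comparison with \eqref{eq:poisson} gives $|\widehat u(\alpha)|\leq4J$.

For the remaining frequencies we use $w-e^v=p(u+Q)e^v$. By \eqref{eq:moments}, we have $\Pi(ue^v)=-\Pi(Qe^v)$, and hence $|\widehat u(\alpha)|\leq D+\|\widehat u\|_\infty/50$ if $\alpha$ is not mixed. Together with \eqref{eq:poisson}, this shows that
\[\|\widehat u\|_\infty\leq4\varepsilon\qquad\text{and}\qquad\|\widehat{u_*}\|_\infty\leq5\varepsilon.\]
Moreover $\int ue^v=-D$, so $\int u_*\leq-D+4\varepsilon/50-J\leq-\varepsilon/2$.

Estimating the Poisson integral of $u$ term by term, we obtain
\begin{equation}\label{eq:global}
\log|\psi(z)|\leq4\varepsilon\prod_{j=1}^d\frac{1+|z_j|}{1-|z_j|},\qquad z\in\D^d.
\end{equation}
The same argument for $u_*$ shows that if $|z|_1\leq1/100$, then
\begin{equation}\label{eq:local}
\log|\psi(z)|\leq-\frac\varepsilon2+5\varepsilon\Bigl(\prod_{j=1}^d\frac{1+2|z_j|}{1-2|z_j|}-1\Bigr)\leq-\frac\varepsilon4.
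\end{equation}
In particular, $\Delta=1-|\psi(0)|$ satisfies $\Delta\geq\min(\varepsilon,1)/5$.

\emph{Step 5: The quotient is constant.} Let $\psi=\sum\psi_n$ be the expansion in homogeneous polynomials, and put
\[N=\lceil2d\log m\rceil,\qquad T=\psi-\sum_{n=0}^N\psi_n.\]
By \eqref{eq:local} and Wiener's inequality on complex lines through the origin,
\begin{equation}\label{eq:hom}
|\psi_n(z)|\leq2\Delta(100|z|_1)^n,\qquad z\in\CC^d,\quad n\geq1.
\end{equation}
Cauchy's estimate with radii $\alpha_j$ shows that the coefficient of $z^\alpha$ in $\psi_n$ has modulus at most $2\Delta(100n)^n/\alpha^\alpha$. By \eqref{eq:decay}, we have $|L(z^\alpha F)|\leq(C\delta)^n\alpha^\alpha$. There are at most $(e(n+d)/n)^n$ monomials of degree $n$, and $N\delta$ is small, so
\begin{equation}\label{eq:low}
\sum_{n=1}^N|L(\psi_nF)|\leq\Delta\sum_{n=1}^N\bigl(C(n+d)\delta\bigr)^n\leq\frac\Delta4.
\end{equation}

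To handle $T$, we first claim that
\begin{equation}\label{eq:crude}
|\psi-\psi(0)|\,[F]\leq C^d\Delta K^{2-b}\qquad\text{in }\D^d.
\end{equation}
Fix $z\neq0$, and put $\rho=\max|z_j|$ and $R=(1+\rho)/(2\rho)$. By \eqref{eq:global}, we have $\log|\psi(\xi z)|\leq y$ for $|\xi|\leq R$, where $y=4\cdot8^d\varepsilon K(z)$. If $y\leq1$, then $\varepsilon\leq5\Delta$, and Wiener's inequality gives
\[|\psi(z)-\psi(0)|\leq\frac{2(2y+\Delta)}{R-1}\leq C^d\Delta K(z)^2.\]
If $y>1$, then $C^d\Delta K(z)\geq1$, while the left-hand side of \eqref{eq:crude} is at most $[f]+[F]\leq2K^{-b}$. In both cases \eqref{eq:crude} follows.

We deduce that
\begin{equation}\label{eq:tail}
[TF]\leq2^{1-N}\Delta K^{-2}\qquad\text{in }\D^d.
\end{equation}
Put $x=200|z|_1$. If $x\leq1$, this is immediate from \eqref{eq:hom}. If $x>1$, then \eqref{eq:hom}, \eqref{eq:crude}, and the inequality $x^2\leq Cd\log K$ give
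\[[TF]\leq\Delta(C^d+2x^N)K^{2-b}\leq\Delta(C^d+2x^N)\exp\Bigl(-\frac{cx^2}{pd^2}\Bigr)K^{-2}.\]
This implies \eqref{eq:tail}, because $N\geq d$ and $pd^2N$ is small.

By \eqref{eq:envelope} and \eqref{eq:tail}, we have $|L(TF)|\leq2^{1-N}m^d\Delta\leq\Delta/4$. Combining this with \eqref{eq:low} and $|L(F)|\leq1$, we arrive at
\[1=L(\psi F)\leq|\psi(0)|+\frac\Delta2=1-\frac\Delta2.\]
Hence $\Delta=0$, and $\psi$ is constant by \eqref{eq:local} and the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}~(b)]
Extremals exist by Montel's theorem. Suppose that one of them has no zeros, and write it as $h^m$ with $\|h\|_2=1$. By H\"older's inequality, the functional $g\mapsto L(gh^{m-1})$ on $H^2(\T^d)$ has norm at most $\|L\|$. It takes this value at $h$, so
\begin{equation}\label{eq:hilbert}
L(gh^{m-1})=\|L\|\langle g,h\rangle,\qquad g\in H^2(\T^d).
\end{equation}
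Testing on monomials of degree at least $2$ shows that $h=h_0+\sum_{j=1}^dh_jz_j$. Testing on $z_j$ and on $1$ gives
\[\|L\|\overline{h_j}=h_0^{m-1}\qquad\text{and}\qquad\|L\|\overline{h_0}=(m-1)h_0^{m-2}\sum_{j=1}^dh_j.\]
Thus $h_1=\cdots=h_d$ and $|h_0|^2=(m-1)d|h_1|^2$. Since $m-1<d$, we have $|h_0|<d|h_1|$. Then $h$ vanishes on the diagonal of $\D^d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norming}]
The supremum in (a) is attained, since the unit ball of the dual is compact for pointwise convergence. If it were equal to $\|f\|_p$, then $f/\|f\|_p$ would be an extremal and hence outer.

For (b) we argue as in~\cite{BSo}, assuming that $L$ is nontrivial. For $0<r<1$, the functional $L_r(g)=L(g(r\,\cdot))$ has an extremal $f$ by Montel's theorem. By Theorem~\ref{thm:outer}, we can write $f(r\,\cdot)=h^m$ with $h$ zero-free and $\|h\|_2\leq1$. Then $L(h^m)=\|L_r\|$, which tends to $\|L\|$ as $r\to1$.

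For (c), note that \eqref{eq:hilbert} holds for any zero-free extremal $h^m$ of any functional, and test it on the monomials of degree greater than $k$.
\end{proof}

From now on $0<p<1$, and constants may depend on $p$. Vector-valued functions are measured in the Euclidean norm. For $\lambda\geq0$, we put $\theta_\lambda(x)=(\lambda+x^2)^{p/2}$.

\begin{lemma}\label{lem:one}
Let $G=(G_0,G_1)$ be a polynomial in one variable with values in $\CC^k\oplus\CC$. Put $A=|G_0(0)|^2$ and $B=|G_1'(0)|^2$. Then $\|G\|_p^2\geq A+B/m$. If $mB\leq A$, then $\|G\|_p^2\geq A+B$.
\end{lemma}

\begin{proof}
Assume that $\|G\|_p=1$. Write $G=h^m\Theta$, where $h$ is an outer unit vector in $H^2(\T)$ and $\Theta$ is bounded and analytic with $|\Theta|=1$ on $\T$. Put $x=|h'(0)/h(0)|^2$. Parseval's identity gives
\[|h(0)|^2(1+x)\leq1\qquad\text{and}\qquad|\Theta_0(0)|^2+|\Theta_1(0)|^2+|\Theta_1'(0)|^2\leq1.\]
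Applying the Cauchy--Schwarz inequality to $(h^m\Theta_1)'(0)$, we get
\[A+\frac B{1+m^2x}\leq|h(0)|^{2m}\leq\frac1{1+mx}.\]
Multiply by $1+mx$. Both claims follow, since $(1+mx)/(1+m^2x)$ is at least $1/m$ and at least $1-m^2x$.
\end{proof}

For $0<t<1$, consider the $\CC^2$-valued function
\[\Phi(z_1,z_2)=\Bigl(\sqrt{1-t},\ \sqrt{t/2}\,(z_1+z_2)\Bigr).\]
On $\T^2$ we have $|\Phi|^2=1+t\cos\vartheta$, where $\vartheta=\arg(z_1/z_2)$. The next lemma says that the orthogonal projection onto $\Phi$ is contractive up to an error $O(t^3)$. This error is negligible compared with the variance of $|\Phi|$.

\begin{lemma}\label{lem:two}
There is a constant $C_0$ such that for all sufficiently small $t$, all $\lambda\geq0$, and all $\CC^2$-valued analytic polynomials $G$ on $\T^2$,
\[\int\theta_\lambda(|G|)\geq\int\theta_\lambda\Bigl((1-C_0t^3)^{1/2}\,|\langle G,\Phi\rangle|\,|\Phi|\Bigr).\]
\end{lemma}

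\begin{proof}
Write $G=(G_0,G_1)$, let $\ell$ be the linear part of $G_1$, and put $A=|G_0(0)|^2$ and $B=\|\ell\|_2^2$. The case $A=B=0$ is trivial, so by scaling $G$ and $\lambda$ we may assume that $A+B=1$. Then
\begin{equation}\label{eq:angle}
|\langle G,\Phi\rangle|^2\leq\bigl(\sqrt{(1-t)A}+\sqrt{tB}\bigr)^2\leq1-\bigl(\sqrt B-\sqrt t\bigr)^2.
\end{equation}
Put $\gamma=(1-C_0t^3)|\langle G,\Phi\rangle|^2$ and $M=(\int\theta_\lambda(|G|))^{2/p}$. For $0\leq y\leq x/2$, let $E(x,y)=\|x+y\cos\vartheta\|_{p/2}$. We must show that $M\geq E(\lambda+\gamma,\gamma t)$. We will apply Lemma~\ref{lem:one} to the slices $\xi\mapsto(\sqrt\lambda,G_0(\xi z),G_1(\xi z))$ and integrate over $z$ in $\T^2$. Let $B_0\leq1/(2m+1)$ be a small constant, to be chosen below.

Suppose first that $B>B_0$. The first part of Lemma~\ref{lem:one}, the reverse Minkowski inequality, and the bound $\|\ell\|_p^2\geq B/2$ give $M\geq\lambda+A+B_0/(2m)$. By \eqref{eq:angle}, we have $\gamma|\Phi|^2\leq A+C\sqrt t$. This settles the case for small $t$.

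Suppose next that $B\leq B_0$. Then $m|\ell|^2\leq2mB\leq A$, so the second part of Lemma~\ref{lem:one} applies on every slice. The function $|\ell|^2$ is distributed like $B+B'\cos\vartheta$ for some $0\leq B'\leq B$, and $E$ is nonincreasing in $y$ by concavity. Hence $M\geq E(\lambda+1,B)$.

The function $E$ is superadditive. It is also homogeneous, smooth, and even in $y$, so $|\partial_yE|\leq C_1y/x$ for some constant $C_1$. It follows that
\begin{align*}
M&\geq E(\lambda+\gamma,\gamma B)+(1-\gamma)E(1,B)\\
&\geq E(\lambda+\gamma,\gamma t)-C_1(B^2-t^2)_++\frac{1-\gamma}2.
\end{align*}
We are done unless $\eta=\sqrt B-\sqrt t$ is positive. In that case
\[B^2-t^2\leq16\bigl(t^{3/2}\eta+B_0\eta^2\bigr)\qquad\text{and}\qquad1-\gamma\geq\max(\eta^2,C_0t^3),\]
the latter by \eqref{eq:angle}. It suffices to choose $B_0$ small and $C_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
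Fix $0<p<1$, and choose $s\geq8/p$ such that $N=e^{2s^2}$ is an integer. We will take $t$ small in terms of $p$ and $s$. The constants $C$ and $c$ depend only on $p$.

\emph{Step 1: Tensor powers.} Let $n=\lfloor8s^2/t^2\rfloor$, and let $\Psi=\Phi^{\otimes n}$ be the tensor product of $n$ copies of $\Phi$ in separate variables. Then $\|\Psi\|_2=1$. For small $t$, every analytic polynomial $g$ on $\T^{2n}$ with values in $(\CC^2)^{\otimes n}$ satisfies
\begin{equation}\label{eq:tensor}
\int\theta_\lambda(|g|)\geq\int\theta_\lambda\bigl(\tfrac12|\langle g,\Psi\rangle|\,|\Psi|\bigr),\qquad\lambda\geq0.
\end{equation}
To see this, note that Lemma~\ref{lem:two} extends to $G$ with values in $\CC^2\otimes\CC^k$, where $\langle G,\Phi\rangle$ is now a vector in $\CC^k$: just project onto the direction of that vector. Apply this to one pair of variables at a time, and use $(1-C_0t^3)^{n/2}\to1$ as $t\to0$.

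Taylor's formula gives $\log\|\Phi\|_p=-(2-p)t^2/16+O(t^3)$. Hence, for small $t$,
\begin{equation}\label{eq:pnorm}
\|\Psi\|_p\geq\tfrac12e^{-(1-p/2)s^2}.
\end{equation}
Let $\pi$ be the probability measure with density $|\Psi|^2$. Under the density $|\Phi|^2$, both the mean and the variance of $\log|\Phi|$ equal $t^2/8+O(t^3)$, and $\log|\Phi|=O(t)$. By the central limit theorem, the distribution function of $(\log|\Psi|-s^2)/s$ under $\pi$ converges uniformly to the standard normal one as $t\to0$. For small $t$ we therefore have
\begin{equation}\label{eq:peak}
\pi\bigl(\log|\Psi|>s^2+s\bigr)\geq\tfrac1{10},
\end{equation}
and, for $0\leq y\leq(2-p/4)s^2$,
\begin{equation}\label{eq:gauss}
\pi\bigl(\log|\Psi|\leq s^2-y\bigr)\geq ce^{-(y/s+1)^2/2}\geq ce^{-y-1/2}.
\end{equation}
The last inequality uses $s\geq8/p$.

\emph{Step 2: Independent copies.} Let $\Xi=N^{-1/2}(\Psi_1,\ldots,\Psi_N)$, where the $\Psi_i$ are copies of $\Psi$ in $N$ separate blocks of variables. By \eqref{eq:peak},
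\begin{equation}\label{eq:xipeak}
\int_{|\Xi|>e^s}|\Xi|^2\geq\frac1{10}.
\end{equation}
We claim that every analytic polynomial $G=(G_1,\ldots,G_N)$ satisfies
\begin{equation}\label{eq:xibound}
|\langle G,\Xi\rangle|\leq C\|G\|_p.
\end{equation}

Assume that $\|G\|_p=1$. Let $g_i$ be obtained from $G_i$ by setting the variables outside block $i$ equal to zero, and let $\mathbb E_i$ denote integration over those variables. Put
\[a_i=\mathbb E_i\frac{|G_i|^2}{|G|^2}\qquad\text{and}\qquad y_i=\mathbb E_i|G|^{p/2}.\]
By subharmonicity, $\log|g_i|\leq\mathbb E_i\log|G_i|$. Jensen's inequality then gives $|g_i|^2\leq a_iy_i^{4/p}$. We have $a_i\leq1$ and $\sum_i\int a_i=1$. The $y_i$ have a common mean $\overline y\leq1$, and Bessel's inequality gives $\sum_i\|y_i-\overline y\|_2^2\leq1$. Considering $y_i\leq2$ and $y_i>2$ separately, we see that
\[\theta_1(|g_i|)-1\leq\min(|g_i|^2,|g_i|^p)\leq2^{4/p}a_i+4(y_i-\overline y)^2.\]
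Thus $\sum_i\int(\theta_1(|g_i|)-1)\leq C$.

Put $b_i=|\langle g_i,\Psi\rangle|/2$. Since $\theta_1(x)-1\geq cx^2$ for $0\leq x\leq1$, it follows from \eqref{eq:tensor} with $\lambda=1$ that
\begin{equation}\label{eq:sum}
\sum_{i=1}^Nb_i^2\,\pi\bigl(b_i|\Psi|\leq1\bigr)\leq C.
\end{equation}
On the other hand $\|g_i\|_p\leq1$, so \eqref{eq:tensor} with $\lambda=0$ and \eqref{eq:pnorm} give
\[b_i\leq2e^{(1-p/2)s^2}\leq e^{(1-p/4)s^2}.\]
If $b_i\geq N^{-1/2}=e^{-s^2}$, we may therefore use \eqref{eq:gauss} with $y=s^2+\log b_i$. It shows that the $i$th term of \eqref{eq:sum} is at least $cb_iN^{-1/2}$. The other indices contribute at most $1$ to $N^{-1/2}\sum b_i$. Hence $|\langle G,\Xi\rangle|\leq2N^{-1/2}\sum b_i\leq C$, which is \eqref{eq:xibound}.

\emph{Step 3: Scalar symbols.} Introduce a new variable $w_k$ for each scalar component $\Xi^{(k)}$ of $\Xi$, and put
\[\varphi_{s,t}(z,w)=\sum_kw_k\,\Xi^{(k)}(z).\]
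This polynomial is a unit vector in $H^2(\T^\infty)$, and its definition does not involve $p$.

Let $f$ be an analytic polynomial. Setting any variables other than $z$ and $w$ equal to zero preserves $\langle f,\varphi_{s,t}\rangle$ and does not increase $\|f\|_p$, so we may assume that there are none. Then $\langle f,\varphi_{s,t}\rangle=\langle G,\Xi\rangle$, where $G(z)$ is the gradient of $f(z,\cdot)$ at $w=0$. Khintchine's inequality and the first part of Lemma~\ref{lem:one}, applied to $\xi\mapsto(0,f(z,\xi w))$, give
\[|G(z)|\leq C\Bigl\|\sum_kG^{(k)}(z)w_k\Bigr\|_p\leq C\sqrt m\,\|f(z,\cdot)\|_p.\]
For each $z$, the Paley--Zygmund inequality shows that $|\varphi_{s,t}|\geq|\Xi|/2$ for a set of $w$ of measure at least $1/4$. By \eqref{eq:xibound} and \eqref{eq:xipeak}, we conclude that
\begin{equation}\label{eq:block}
|\langle f,\varphi_{s,t}\rangle|\leq C\|f\|_p\qquad\text{and}\qquad\int_{|\varphi_{s,t}|>e^s/2}|\varphi_{s,t}|^2\geq\frac1{160}.
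\end{equation}

\emph{Step 4: Summation.} For $j\geq2$, choose $s_j\geq8j$ such that $e^{2s_j^2}$ is an integer and $\omega(2^{-j-1}e^{s_j})\geq5^j$. Then choose $t_j$ so small that \eqref{eq:block} holds for each of $p=1/2,\ldots,1/j$. Let $\varphi_j$ be a copy of $\varphi_{s_j,t_j}$, with disjoint sets of variables for distinct $j$, and put
\[\varphi=\sum_{j\geq2}2^{-j}\varphi_j.\]

Fix an integer $k\geq2$. By \eqref{eq:block}, the functionals generated by the $\varphi_j$ with $j\geq k$ are uniformly bounded on $H^{1/k}(\T^\infty)$. The finitely many others are bounded because their symbols are polynomials. Hence $\varphi$ generates a bounded functional on $H^p(\T^\infty)$ for every $p>0$.

Finally, $\varphi_j$ is symmetric and independent of the other summands. Conditionally on $\varphi_j$, we thus have $|\varphi|\geq2^{-j}|\varphi_j|$ with probability at least $1/2$. By \eqref{eq:block},
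\[\int|\varphi|^2\,\omega(|\varphi|)\geq\frac{4^{-j}}{320}\,\omega(2^{-j-1}e^{s_j})\geq\frac{(5/4)^j}{320}\]
for every $j\geq2$, so the integral is infinite. The last assertion of the theorem follows on taking $\omega(x)=\log(1+x)$ and recalling that every symbol lies in $H^2(\T^\infty)$ when $p\leq2$.
\end{proof}

\end{document}
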